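\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hc}{\mathcal H_{\mathrm c}}
\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Sharp uniqueness of scalar-flat AC K\"ahler metrics]
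{Sharp uniqueness of scalar-flat\\ asymptotically conical K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a K\"ahler class contains at most one scalar-flat metric
converging to a given Ricci-flat K\"ahler cone. The metrics need only
converge in $C^0$, and the complex structure may converge at any
polynomial rate. For an arbitrary K\"ahler cone, we prove uniqueness
whenever the two metrics differ by $O(r^{-2})$. This exponent is
optimal: in every complex dimension $n\geq3$ and for every $\delta<2$,
we construct a family of distinct cohomologous scalar-flat metrics
converging to one cone at the rate $r^{-\delta}$. These results extend
Yao's uniqueness theorem, which treats flat cones, and Ricci-flat cones
with decay faster than $r^{1-n}$. For Ricci-flat cones we also show
that uniform equivalence to the cone metric forces polynomial
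convergence to a cone metric. In particular, on the minimal resolution
of $\CC^2/\Gamma$, a scalar-flat K\"ahler metric uniformly equivalent
to the Euclidean metric at infinity is determined by its class up to
automorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(\cC,J_\cC,g_\cC)$ be a K\"ahler cone of complex dimension
$n\geq2$ with K\"ahler form $\omega_\cC$. Thus
$\cC=(0,\infty)\times L$ and $g_\cC=dr^2+r^2g_L$, where the link $L$
is smooth, compact, and connected. Let $(X,J)$ be a connected complex
manifold in which the complement of a compact set is identified with
$(R_0,\infty)\times L$, in such a way that $r$ extends to a smooth
proper function $r\geq1$ on $X$. Throughout the paper we assume that
\begin{equation}\label{eq:J}
 |\nabla_\cC^j(J-J_\cC)|_{g_\cC}=o(r^{-j}),\qquad 0\leq j\leq8.
\end{equation}
Some statements use the stronger condition, which is part of the usual
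definition of an asymptotically conical (AC) K\"ahler manifold, that
\begin{equation}\label{eq:Jrate}
 |\nabla_\cC^j(J-J_\cC)|_{g_\cC}=O(r^{-\delta_0-j}),\qquad
 0\leq j\leq8,\qquad\text{for some }\delta_0>0.
\end{equation}
Both are conditions on the complex manifold alone. They hold
trivially on a resolution of $\cC$.

Let $\omega=g(J\cdot,\cdot)$ be a K\"ahler form on $X$. We call
$\omega$ \emph{asymptotic to} $\omega_\cC$ if
$|\omega-\omega_\cC|_{g_\cC}\to0$ as $r\to\infty$, and
\emph{uniformly equivalent to} $\omega_\cC$ if
$C^{-1}g_\cC\leq g\leq Cg_\cC$ for large $r$. No rate and no
derivative bounds are included in these definitions. Flat cones
correspond to asymptotically locally Euclidean (ALE) manifolds.

We study when a scalar-flat K\"ahler form asymptotic to $\omega_\cC$ is
determined by its class in $H^2(X,\RR)$. The cone is then necessarily
scalar-flat, but for $n\geq3$ it need not be Ricci-flat.

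\subsection{The compact case}
Chen \cite{Chen} joined K\"ahler potentials by weak geodesics, whose
$C^{1,1}$ regularity was completed by B{\l}ocki \cite{Blocki} and
Chu--Tosatti--Weinkove \cite{CTW}. Berman--Berndtsson \cite{BB} showed
that the Mabuchi functional is convex along them. By adding a small
strictly convex term, they deduced that constant scalar curvature
K\"ahler metrics are unique in their class up to automorphisms.

\subsection{Earlier noncompact results}
The closest result is due to Yao \cite{Yao}. It states that two
cohomologous scalar-flat K\"ahler metrics coincide if they approach
the same Ricci-flat cone at a rate $r^{-\delta}$, with derivatives,
where
\begin{equation}\label{eq:yao}
 \delta>n-1.
\end{equation}
For flat cones, Yao weakens \eqref{eq:yao} to differentiated $o(1)$
decay by means of the improved coordinates of Ach\'e--Viaclovsky
\cite{AV}. As explained in \cite[Remark~1.1]{Yao}, this cannot be done
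for other cones: if the K\"ahler class restricts nontrivially to $L$,
no metric in it converges faster than $r^{-2}$. For $n\geq3$, all such
classes are excluded by \eqref{eq:yao}. That remark leaves open the
optimal assumptions for uniqueness in the AC case.

For Ricci-flat AC metrics, uniqueness with prescribed asymptotics was
proved by Conlon--Hein \cite{CH}. Klemmensen \cite{Kl} classified the
constant scalar curvature K\"ahler metrics on a Calabi--Yau cone that
are uniformly equivalent to the cone metric. Benabida \cite{Be}
combined this with the theorem of Sun--Zhang \cite{SZ} to show that,
under \eqref{eq:Jrate}, a Calabi--Yau metric uniformly equivalent to
$\omega_\cC$ is AC. Scalar-flat cones that are not Ricci-flat, and
complete metrics modelled on them, are constructed in \cite{ALP} and
\cite{HS}, respectively. We know of no earlier general uniqueness
theorem for metrics asymptotic to these cones.

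\subsection{The difficulties caused by slow decay}
The variational method needs a potential $u=O(r^{-\gamma})$, with
$\gamma>n-2$, for the difference of the two forms. In \cite{Yao} it is
supplied by the expansion theorem of \cite{YaoMass}, which is applied
under \eqref{eq:yao}. When the individual metrics converge slowly, the
decay of their difference has to be improved directly.

This leads to the indicial roots of the Lichnerowicz operator of the
cone. On a Ricci-flat cone that operator is the square of the
Laplacian, and its roots are explicit; see \cite{AS}. On a general
scalar-flat cone it contains a Ricci term that has no sign and scales
like the leading term, and there is no such factorization. Finally,
if no rate is assumed, one meets the deformations of the cone metric
itself, which do not decay at all.

\subsection{Main Theorems}
Our first result removes \eqref{eq:yao}.

\begin{mtheorem}[Ricci-flat cones]\label{thm:rf}
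Suppose that $\cC$ is Ricci-flat and that \eqref{eq:Jrate} holds. Let
$\omega_0,\omega_1$ be scalar-flat K\"ahler forms on $X$, both
asymptotic to $\omega_\cC$. If $[\omega_0]=[\omega_1]$, then
$\omega_0=\omega_1$.
\end{mtheorem}

If a K\"ahler metric converges to $g_\cC$ at a rate $\delta>0$ with
derivatives, and $J\to J_\cC$, then \eqref{eq:Jrate} follows by
integrating $\nabla J=0$. In the ALE case, the same integration
produces the limit $J_\cC$. Thus Theorem~\ref{thm:rf} replaces
$\delta>n-1$ by $\delta>0$ for one of the metrics in Yao's theorem,
and by $C^0$ convergence for the other. It applies to every K\"ahler
class. Yao's $o(1)$ statement for ALE metrics follows on applying
\cite{AV} to $\omega_0$ alone.

The second result allows every cone, and needs only \eqref{eq:J}.

\begin{mtheorem}[Arbitrary cones]\label{thm:general}
Every scalar-flat K\"ahler cone $\cC$ has an exponent
$\delta_\cC\in[0,2)$, with $\delta_\cC=0$ if $\cC$ is Ricci-flat, such
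that the following holds. Let $\omega_0,\omega_1$ be scalar-flat
K\"ahler forms on $X$ asymptotic to $\omega_\cC$. If
$[\omega_0]=[\omega_1]$ and
\begin{equation}\label{eq:difference}
 |\omega_1-\omega_0|_{g_\cC}=O(r^{-\delta})
 \qquad\text{for some }\delta>\delta_\cC,
\end{equation}
then $\omega_0=\omega_1$. In particular, $\delta=2$ suffices for every
cone.
\end{mtheorem}

The exponent $2$ cannot be lowered uniformly in $\cC$, and
Ricci-flatness cannot be dropped from Theorem~\ref{thm:rf}.

\begin{mtheorem}[Failure of uniqueness]\label{thm:sharp}
For every $n\geq3$ and $\delta\in(0,2)$, there are an $n$-dimensional
scalar-flat K\"ahler cone $\cC$, a resolution $X$ of $\cC$, and
pairwise distinct cohomologous scalar-flat K\"ahler forms $\omega_s$,
$|s|<s_0$, on $X$ such that
\[
 |\nabla_\cC^j(\omega_s-\omega_\cC)|_{g_\cC}=O(r^{-\delta-j})
 \qquad\text{for all }j\geq0.
\]
For $s\ne0$, no automorphism of $X$ pulls $\omega_0$ back to
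$\omega_s$.
\end{mtheorem}

For $n=2$ every scalar-flat K\"ahler cone is Ricci-flat, so there are
no such examples. For Ricci-flat cones, convergence need not even be
assumed.

\begin{mtheorem}[Uniformly equivalent metrics]\label{thm:equiv}
Suppose that $\cC$ is Ricci-flat and that \eqref{eq:Jrate} holds. Let
$\omega$ be a scalar-flat K\"ahler form on $X$ uniformly equivalent to
$\omega_\cC$. Then there is a Ricci-flat K\"ahler cone form
$\omega_\infty$ on $(\cC,J_\cC)$, with the same dilations as
$\omega_\cC$, such that $|\omega-\omega_\infty|=O(r^{-\eps})$ for some
$\eps>0$. The pair $([\omega],\omega_\infty)$ determines $\omega$.
\end{mtheorem}

In the ALE case this gives uniqueness without a common Euclidean
metric at infinity.

\begin{mcorollary}\label{cor:ale}
Let $\Gamma\subset U(n)$ be a finite group acting freely on the unit
sphere, and let $G$ be its centralizer in $GL(n,\CC)$. Let $X$ be a
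resolution of $\CC^n/\Gamma$, isomorphic to it away from the origin,
to which the action of $G$ lifts. If two cohomologous scalar-flat
K\"ahler forms on $X$ are uniformly equivalent to the Euclidean form
at infinity, then they differ by an element of $G$.
\end{mcorollary}

The corollary applies to all minimal resolutions of $\CC^2/\Gamma$ and
to $\mathcal O_{\PP^{n-1}}(-k)$. For example, up to scaling and
automorphisms, the Burns metric and LeBrun's metrics \cite{LeBrun} are
the only scalar-flat K\"ahler metrics uniformly equivalent to
themselves. We do not know whether Theorem~\ref{thm:rf} holds under
\eqref{eq:J} alone; in that generality, Theorem~\ref{thm:general}
requires some positive rate for $\omega_1-\omega_0$.

\subsection{Outline of the proof}
In Section~\ref{sec:cone} we pair a homogeneous solution of the
Lichnerowicz equation on $\cC$ with a function of complementary degree.
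The result is a quadratic equation with real coefficients, which
excludes all nonzero indicial roots with $4-2n<\re\lambda\leq0$. In
Section~\ref{sec:decay}, a blow-up argument then shows that
$\omega_1-\omega_0=\ddc u$ with $u=O(r^{3/2-n})$. The argument is
carried out on forms, so the $\ddc$-lemma is needed only after the
decay has been improved.

Sections~\ref{sec:geodesic} and~\ref{sec:uniqueness} show that $u=0$.
From \cite{Yao} we take the compactly supported geodesics, convexity
along them, the barrier for their velocity, and the use of compactly
supported correctors in the perturbation argument of \cite{BB}. We do
not need convexity along geodesics of noncompact support, which is the
longest part of \cite{Yao}. Instead we cut off $u$ at radius $R$ and
treat the resulting scalar curvature as one more error in the first
variation, of size $O(R^{-1})$. Section~\ref{sec:examples} proves
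Theorem~\ref{thm:sharp} using cones over $E\times\PP^{n-2}$, where $E$
is an elliptic curve of large area.

\section{Preliminaries}\label{sec:prelim}

We write $\ddc=\sqrt{-1}\partial\bar\partial$,
$\Delta_\omega=\tr_\omega\ddc$, and $S_\omega=\tr_\omega\Ric(\omega)$.
Let $\DD v$ be the restriction of the Hessian $\nabla^2v$ to vectors
of type $(0,1)$. If $S_\omega=0$, the Lichnerowicz operator is the
real operator
\[
 \LL_\omega v=\DD^*\DD v
 =\Delta_\omega^2v+\langle\Ric(\omega),\ddc v\rangle,
\]
and $-\LL_\omega$ is the linearization of $v\mapsto S_{\omega+\ddc v}$.
More generally, a \emph{Jacobi form} is a closed real $(1,1)$-form
$\alpha$ solving the linearized equation
\begin{equation}\label{eq:jacobi}
 \Delta_\omega\tr_\omega\alpha+\langle\Ric(\omega),\alpha\rangle=0.
\end{equation}

Let $\EE=r\partial_r$ be the Euler field of $\cC$, let
$\xi=J_\cC\EE$, and let $\Lambda_R$ be dilation by $R$. We identify $L$
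with $\{r=1\}$. We have $\nabla\EE=\mathrm{Id}$, so the curvature
tensor of the cone vanishes when one argument is $\EE$ or $\xi$. If
$n=2$, the Ricci form therefore has at most one nonzero eigenvalue,
and a scalar-flat cone is Ricci-flat. For a two-form $\alpha$ on the
end, set
\[
 \alpha_R=R^{-2}\Lambda_R^*\alpha,\qquad J_R=\Lambda_R^*J,\qquad
 A_j=\{2^j\leq r\leq2^{j+1}\}.
\]
Then $|\alpha_R|_{g_\cC}=|\alpha|_{g_\cC}\circ\Lambda_R$. Fix
$\theta\in(0,1)$. The space $C^{m,\theta}_\nu$ consists of tensors of
size $O(r^\nu)$ with the corresponding scale-invariant $C^{m,\theta}$
bounds. Let $\chi_R=\chi(r/R)$, where $0\leq\chi\leq1$ is smooth,
equals one on $[0,1]$, and vanishes on $[2,\infty)$.

We say that a tensor $T$ on the whole cone has \emph{growth $(a,b)$},
where $a<b$, if $|T|\leq C(r^a+r^b)$. Let $P$ be $\Delta_\cC$ or
$\LL_\cC$, and let $m$ be its order. A number $\lambda\in\CC$ is an
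\emph{indicial root} if $P(r^\lambda\phi)=0$ for some nonzero function
$\phi$ on $L$. We use the following standard facts \cite{LM,MP}.
\begin{enumerate}
\item[(F1)] Each vertical strip of finite width contains finitely many
roots, and each root has a finite-dimensional space of solutions
$\phi$.
\item[(F2)] A solution of $Pv=0$ with growth $(a,b)$ is a finite sum
of solutions $r^\lambda\sum_j(\log r)^j\phi_j$, where $\lambda$ is a
root and $a\leq\re\lambda\leq b$.
\item[(F3)] If $\nu$ is not the real part of a root, then
$P:C^{m,\theta}_\nu(\cC)\to C^{0,\theta}_{\nu-m}(\cC)$ is invertible.
\end{enumerate}
The roots of $\Delta_\cC$ are real, and none lies in $(2-2n,0)$. If
$\cC$ is Ricci-flat, Lichnerowicz's eigenvalue estimate shows that the
only homogeneous harmonic functions with degree in $(1-2n,1)$ are the
multiples of $1$ and of $r^{2-2n}$.

\subsection{Regularity on the end}

\begin{lemma}\label{lem:regularity}
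Let $\omega$ be a scalar-flat K\"ahler form on $X$ uniformly
equivalent to $\omega_\cC$. Every sufficiently distant point $x$ is
the centre of a holomorphic chart, defined on the unit ball, in which
$r(x)^{-2}g$ is uniformly equivalent to the Euclidean metric and has
uniformly bounded derivatives of every order. As $R\to\infty$, the
forms $\omega_R$ are bounded in $C^6_\loc(\cC)$, and their
subsequential limits are smooth scalar-flat K\"ahler forms on
$(\cC,J_\cC)$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $J_R\to J_\cC$ in $C^8_\loc$. The
Newlander--Nirenberg theorem with estimates \cite{NW,HT} covers any
compact set by $J_R$-holomorphic charts of uniform size that are
bounded in $C^7$ together with their inverses. In such a chart,
$\omega_R$ is uniformly equivalent to the Euclidean form, and the
bounded function $F=\log\det(g_{a\bar b})$ satisfies
$g^{a\bar b}F_{a\bar b}=0$. The Krylov--Safonov estimate bounds $F$ in
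a H\"older space. The $C^{2,\alpha}$ estimate for the complex
Monge--Amp\`ere equation with H\"older right-hand side \cite{Wang,CW}
then bounds $g_{a\bar b}$ in a H\"older space. Schauder estimates,
applied alternately to the two equations, bound all derivatives; this
local argument appears, for example, in \cite[Section~2.1]{Kl}. The
assertions follow.
\end{proof}

In particular, if $\omega$ is scalar-flat and asymptotic to
$\omega_\cC$, then $\omega_R\to\omega_\cC$ in $C^5_\loc$. Hence the
cone is scalar-flat, $(X,\omega)$ has bounded geometry, and
\begin{equation}\label{eq:geometry}
 |\nabla r|+|\nabla^2r^2|\leq C,\qquad
 |\nabla^j\chi_R|\leq CR^{-j}\ \ (j\leq4),\qquad
 \operatorname{Vol}\{r\leq R\}\leq CR^{2n}.
\end{equation}

\subsection{Two lemmas for blow-up arguments}

\begin{lemma}\label{lem:linearize}
Let $(J_i,\omega_i)$ and $(J_i',\omega_i')$ be scalar-flat K\"ahler
structures on open sets exhausting $\cC$. Suppose that both converge
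in $C^5_\loc$ to a K\"ahler structure $(J_\cC,\omega_\infty)$. Let
$N_i>0$, and suppose that $\alpha_i=(\omega_i-\omega_i')/N_i$ is
locally uniformly bounded and that $(J_i-J_i')/N_i\to0$ in $C^5_\loc$.
Then $\alpha_i$ is bounded in $C^{3,\theta}_\loc$, and its
subsequential limits are Jacobi forms for $\omega_\infty$.
\end{lemma}

\begin{proof}
Let $\alpha_i'$ be the $(1,1)$-part of $\alpha_i$ with respect to
$J_i'$. Since $\omega_i$ is $J_i$-invariant, we have, in $C^5_\loc$,
\[
 \alpha_i-\alpha_i'\longrightarrow0,\qquad
 (g_i-g_i')/N_i-\alpha_i'(\cdot,J_i'\cdot)\longrightarrow0.
\]
Let $P_i$ be the average of the linearizations of the Riemannian
scalar curvature along the segment from $g_i'$ to $g_i$. Then
$P_i(g_i-g_i')=0$, and $d\alpha_i=0$. Consequently
\[
 Q_i\alpha_i':=\bigl(\nabla d\alpha_i',\,
       P_i(\alpha_i'(\cdot,J_i'\cdot))\bigr)\longrightarrow0
 \quad\text{in }C^3_\loc.
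\]
Identify the bundles of $(1,1)$-forms by projection. The coefficients
of the second-order operators $Q_i$ converge in $C^3_\loc$, and the
limit has injective symbol. Indeed, if $\zeta\ne0$ is a real covector
and $\beta$ is a real $(1,1)$-form with $\zeta\wedge\beta=0$, then
$h=\beta(\cdot,J\cdot)$ equals $c(\zeta^2+(J\zeta)^2)$ for some
$c\in\RR$. Up to sign, the symbol of the linearized scalar curvature
on $h$ is $|\zeta|^2\tr h-h(\zeta,\zeta)=c|\zeta|^4$. Interior
Schauder estimates for operators with injective symbol now bound
$\alpha_i'$ in $C^{3,\theta}_\loc$. A limit $\alpha$ is closed and of
type $(1,1)$, and $D\Scal_{g_\infty}(\alpha(\cdot,J_\cC\cdot))=0$.
This is \eqref{eq:jacobi}.
\end{proof}

By the same ellipticity, a Jacobi form on $\cC$ is smooth, and growth
$(a,b)$ implies the corresponding scale-invariant derivative bounds.

\begin{lemma}\label{lem:scales}
Let $a<b$, and let $(N_j)_{j\geq j_0}$ be nonnegative numbers such
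that $N_j=o(2^{bj})$ and $2^{-aj}N_j$ is unbounded. Put
$W(l)=\max\{2^{al},2^{bl}\}$. There are indices $j_i\to\infty$ with
\[
 2^{-aj_i}N_{j_i}\longrightarrow\infty,\qquad
 N_j\leq N_{j_i}W(j-j_i)\quad\text{for all }j\geq j_0.
\]
\end{lemma}

\begin{proof}
Choose $m_i$ with $2^{-am_i}N_{m_i}\to\infty$. The quotient
$N_j/W(j-m_i)$ tends to zero as $j\to\infty$; let $j_i$ maximize it.
Since $W(l+l')\leq W(l)W(l')$,
\[
 N_j\leq N_{j_i}\frac{W(j-m_i)}{W(j_i-m_i)}\leq N_{j_i}W(j-j_i).
\]
Also $N_{j_i}\geq N_{m_i}W(j_i-m_i)\geq2^{a(j_i-m_i)}N_{m_i}$. This
gives $2^{-aj_i}N_{j_i}\to\infty$, which forces $j_i\to\infty$.
\end{proof}

\section{The linearized equation on a scalar-flat cone}\label{sec:cone}

In this section $\cC$ is a scalar-flat K\"ahler cone, and all
operators refer to $\omega_\cC$. We treat Jacobi forms $\ddc v$ first,
primitive forms next, and then combine the two cases.

\subsection{Indicial roots of the Lichnerowicz operator}
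Let $v,w$ be homogeneous complex functions of degrees
$\lambda,\lambda'$, with $\lambda+\overline{\lambda'}=4-2n$. The
function $(\LL v)\bar w-\langle\DD v,\DD w\rangle$ is the divergence
of a homogeneous vector field of size $r^{1-2n}$, whose flux through
$\{r=R\}$ is independent of $R$. Integrating over an annulus, and then
exchanging $v$ and $w$, we obtain
\begin{equation}\label{eq:pairing}
 \int_L(\LL v)\bar w=\int_L\langle\DD v,\DD w\rangle
 =\int_Lv\,\overline{\LL w}.
\end{equation}

\begin{proposition}\label{prop:roots}
Suppose that $\LL(r^\lambda\phi)=0$, where $\phi\neq0$ and
$4-2n<\re\lambda\leq0$. Then $\lambda=0$ and $\phi$ is constant.
\end{proposition}

\begin{proof}
The Killing field $\xi$ acts as a skew-Hermitian operator on the
finite-dimensional space of solutions $\phi$. We may therefore assume
that $\xi\phi=\sqrt{-1}\kappa\phi$ with $\kappa\in\RR$. Since $\LL$ is
real, we may conjugate and assume $\kappa\geq0$. Set
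\[
 v=r^\lambda\phi,\qquad w=r^{4-2n-\bar\lambda}\phi,\qquad
 m=\frac{n-2+\kappa}2,\qquad s=\frac{\lambda+n-2}2.
\]
The hypothesis on $\lambda$ gives
\begin{equation}\label{eq:strip}
 |\re s|\leq\frac{n-2}2\leq m.
\end{equation}

Let $T=\frac12(\EE+\sqrt{-1}\xi)$. This field has type $(0,1)$, and
$\nabla_YT=Y$ for every $Y$ of type $(0,1)$. We have $Tv=qv$ and
$Tw=q'w$, where
\[
 q=s-m,\qquad\overline{q'}=-s-m.
\]
It follows that $\DD v(Y,T)=Y(Tv)-(\nabla_YT)v=(q-1)Yv$. At a point of
$L$, complete $Y_0=\sqrt2\,T$ to a unitary basis $Y_0,\dots,Y_{n-1}$
of the $(0,1)$-vectors. For $a,b\geq1$ we have $Y_ar=0$ and
$g_\cC(Y_a,Y_b)=0$, where $g_\cC$ is extended bilinearly. Hence
$\nabla^2r^\lambda(Y_a,Y_b)=0$, and on $L$,
\[
 \DD v(Y_0,Y_0)=2q(q-1)\phi,\quad
 \DD v(Y_0,Y_a)=\sqrt2(q-1)Y_a\phi,\quad
 \DD v(Y_a,Y_b)=\nabla^2\phi(Y_a,Y_b).
\]
The same formulas hold for $w$, with $q'$ in place of $q$. Put
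\[
 z=(q-1)(\overline{q'}-1)=(m+1)^2-s^2,\qquad\text{so that}\qquad
 q\overline{q'}=m^2-s^2=z-2m-1.
\]
Then \eqref{eq:pairing} becomes
\begin{equation}\label{eq:quadratic}
 z(z-2m-1)I_0+zI_1+I_2=0,
\end{equation}
where
\[
 I_0=\int_L|\phi|^2>0,\qquad
 I_1=\int_L\sum_{a\geq1}|Y_a\phi|^2,\qquad
 I_2=\frac14\int_L\sum_{a,b\geq1}|\nabla^2\phi(Y_a,Y_b)|^2.
\]

The coefficients of \eqref{eq:quadratic} are real. If $z$ is not real,
its two roots are $z$ and $\bar z$, so $2\re z=2m+1-I_1/I_0$. Then
\[
 (\re s)^2\geq\re(s^2)=(m+1)^2-\re z>m^2,
\]
contrary to \eqref{eq:strip}. Thus $z$ is real, and
\eqref{eq:quadratic} forces $z\leq2m+1$. Equivalently, $s^2\geq m^2$.
Therefore $s$ is real and both inequalities in \eqref{eq:strip} are
equalities. This gives $\kappa=0$, $\lambda=0$, and $z=2m+1$, whence
$I_1=0$. So $\phi$ is a holomorphic function of degree zero, and it is
constant by the maximum principle.
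\end{proof}

\begin{lemma}\label{lem:functions}
Let $n\geq3$. There is $\eps_0>0$ such that every solution of
$\LL v=0$ with growth $(a,b)$, where $4-2n<a<b\leq\eps_0$, is
constant.
\end{lemma}

\begin{proof}
By (F1) and Proposition~\ref{prop:roots}, we can choose $\eps_0$ so
that zero is the only root with $4-2n<\re\lambda\leq\eps_0$. By (F2),
$v$ is a polynomial in $\log r$. The field $\EE$ preserves the kernel
of $\LL$, so the leading coefficient is a solution of degree zero and
hence a constant. If the polynomial has positive degree, repeated
application of $\EE$ produces a solution $\log r+\phi$.

The Ricci form is trace-free and annihilates $\EE$ and $\xi$. Thus
$\LL=\Delta^2$ on radial functions, and
\[
 \LL r^{4-2n}=0,\qquad\LL\log r=-2(n-1)(n-2)r^{-4}.
\]
Taking $w=r^{4-2n}$ in \eqref{eq:pairing} gives $\int_L\LL\phi=0$.
This contradicts $\LL\phi=-\LL\log r$.
\end{proof}

\subsection{Exact primitive forms}
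The next lemma is a separation of variables of the kind used in
\cite{CT,CH,HeinSun}.

\begin{lemma}\label{lem:primitive}
Let $\eta$ denote an exact primitive real $(1,1)$-form on $\cC$.
\begin{enumerate}
\item[(a)] There is $\eps_1>0$, depending only on $\cC$, such that
$\eta=0$ if $\eta$ has growth $(2-2n-\eps_1,-2+\eps_1)$.
\item[(b)] If $\cC$ is Ricci-flat and $\eta$ has growth $(a,b)$ with
$-2n<a<b<0$, then $\eta=0$.
\item[(c)] If $\cC$ is Ricci-flat, there is $\eps_2\in(0,1)$,
depending only on the Riemannian universal cover of $L$, with the
following property. If $\eta$ has growth $(-\eps_2,\eps_2)$, then
$\eta=\mathcal L_V\omega_\cC$ for a real holomorphic vector field $V$
commuting with $\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $*\eta$ is a constant multiple of $\eta\wedge\omega_\cC^{n-2}$,
the form $\eta$ is coclosed. By exactness we can write
$\eta=dr\wedge p(r)+d_Lc(r)$, where $p,c$ are one-forms on $L$ and $c$
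is coexact. The equations $d\eta=0$ and $d^*\eta=0$ read
\[
 d_L(p-c')=0,\qquad d_L^*p=0,\qquad
 (r^{2n-3}p)'=r^{2n-5}d_L^*d_Lc.
\]
Thus $p-c'$ is harmonic on $L$, and it equals $r^{3-2n}h$ for a fixed
harmonic form $h$. Expand $c$ in coexact eigenforms $e_j$ of the Hodge
Laplacian, with eigenvalues $\mu_j>0$. The coefficient of $e_j$ is a
combination of the powers $r^{\sigma_j}$ and $r^{4-2n-\sigma_j}$,
where
\[
 \sigma_j(\sigma_j+2n-4)=\mu_j,\qquad\sigma_j>0.
\]
The corresponding terms of $\eta$ have sizes $r^{\sigma_j-2}$ and
$r^{2-2n-\sigma_j}$. A growth bound for $\eta$ passes to each of these
projections.

For (a), take $\eps_1<\min_j\sigma_j$. Letting $r\to0$ and
$r\to\infty$ shows that $c=0$, so $\eta=r^{3-2n}dr\wedge h$. A
$(1,1)$-form of this shape is pointwise a multiple of
$dr\wedge J_\cC dr$. Being primitive, it vanishes.

If $\cC$ is Ricci-flat, then $\Ric(g_L)=(2n-2)g_L$. Hence $h=0$, and
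Bochner's formula gives
\[
 \frac12\int_L|\mathcal L_{e_j^\sharp}g_L|^2
 =(\mu_j-4n+4)\int_L|e_j|^2.
\]
Thus $\sigma_j\geq2$, with equality exactly when $e_j^\sharp$ is
Killing. This proves (b).

For (c), choose $\eps_2$ so that no exponent $\sigma_j$ of the compact
universal cover of $L$ lies in $(2,2+\eps_2]$. Then
$\eta=d(r^2e)=dK^\flat$, where $K=e^\sharp$ is a Killing field of $L$,
regarded as a dilation-invariant Killing field of $\cC$. As $\eta$ has
type $(1,1)$, $\nabla K$ commutes with $J_\cC$. So $K$ is holomorphic,
and $V=-J_\cC K$ satisfies $\mathcal L_V\omega_\cC=dK^\flat$.
\end{proof}

\subsection{Liouville theorems for Jacobi forms}
From now on we fix
\begin{equation}\label{eq:gamma}
 a_0=-n-\tfrac12,\qquad\gamma=-a_0-2=n-\tfrac32.
\end{equation}

\begin{proposition}\label{prop:liouville}
There is $\delta_\cC\in[0,2)$, equal to zero if $\cC$ is Ricci-flat,
with the following property. Let $\alpha$ be an exact Jacobi form with
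growth $(a_0,b)$, where $b<-\delta_\cC$. If $n=2$, assume also that
\begin{equation}\label{eq:flux}
 \int_L\partial_r\tr\alpha=0.
\end{equation}
Then $\alpha=0$.
\end{proposition}

\begin{proof}
Suppose first that $\cC$ is Ricci-flat. Then $\tr\alpha$ is harmonic
with growth $(a_0,b)$ and $b<0$. If $n\geq3$, then $a_0>2-2n$, so
$\tr\alpha=0$. If $n=2$, then $a_0>-3$, so $\tr\alpha$ is a multiple
of $r^{-2}$, which vanishes by \eqref{eq:flux}. In both cases
Lemma~\ref{lem:primitive}(b) gives $\alpha=0$.

Otherwise $n\geq3$. Choose $0<\eps<\min\{\eps_0,\eps_1,2\}$ that is
not a root of $\Delta$, and set $\delta_\cC=2-\eps$. Note that
$4-2n<-\gamma<0$. Apply (F3) to $\chi_1\tr\alpha$ with $\nu=-\gamma$,
and to $(1-\chi_1)\tr\alpha$ with $\nu=\eps$. Adding the solutions, we
obtain a real function $v$ of growth $(-\gamma,\eps)$ such that
$\Delta v=\tr\alpha$ and $\ddc v$ has growth $(a_0,\eps-2)$. By
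Lemma~\ref{lem:primitive}(a), $\alpha=\ddc v$. Hence $\LL v=0$, and
$v$ is constant by Lemma~\ref{lem:functions}.
\end{proof}

\begin{proposition}\label{prop:neutral}
If $\cC$ is Ricci-flat, every Jacobi form $\alpha$ with growth
$(-\eps_2,\eps_2)$ equals $\mathcal L_V\omega_\cC$ for a real
holomorphic vector field $V$ commuting with $\EE$.
\end{proposition}

\begin{proof}
The period of $\alpha$ over the copy in $\{r=R\}$ of a cycle in $L$ is
independent of $R$ and is $O(R^{2-\eps_2})$ as $R\to0$. Thus $\alpha$
is exact. The harmonic function $\tr\alpha$ is constant because
$\eps_2<1$. Subtract a multiple of
$\omega_\cC=\frac12\mathcal L_\EE\omega_\cC$ and apply
Lemma~\ref{lem:primitive}(c).
\end{proof}

\section{Decay improvement and a global potential}\label{sec:decay}

In this section we transfer the preceding results from the cone to
$X$. The first two subsections produce the potential used for
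Theorem~\ref{thm:general}. The third supplies the rate that is not
assumed in Theorems~\ref{thm:rf} and~\ref{thm:equiv}.

\subsection{Decay of the difference}

\begin{proposition}\label{prop:decay}
Under the hypotheses of Theorem~\ref{thm:general}, with $\delta_\cC$
from Proposition~\ref{prop:liouville}, the form
$\alpha=\omega_1-\omega_0$ belongs to $C^{3,\theta}_{a_0}$.
\end{proposition}

\begin{proof}
Put $N_j=\sup_{A_j}|\alpha|$, and choose $b$ with
$\max\{-\delta,a_0\}<b<-\delta_\cC$. Suppose that $2^{-a_0j}N_j$ is
unbounded. Take $j_i$ from Lemma~\ref{lem:scales}, and set
$R_i=2^{j_i}$ and $\alpha_i=\alpha_{R_i}/N_{j_i}$. By
Lemmas~\ref{lem:regularity} and~\ref{lem:linearize}, a subsequence
converges in $C^3_\loc$ to a Jacobi form $\alpha_\infty$ with growth
$(a_0,b)$ and $\sup_{A_0}|\alpha_\infty|=1$. The periods of each
$\alpha_i$ vanish, so $\alpha_\infty$ is exact.

When $n=2$ we must verify \eqref{eq:flux}. Write $\alpha=d\beta$ on
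$X$ and $F=\log(\omega_1^2/\omega_0^2)$. Since
$\Ric(\omega_1)=\Ric(\omega_0)-\ddc F$ and both metrics are
scalar-flat, $\ddc F\wedge\omega_1=\Ric(\omega_0)\wedge\alpha$.
Stokes' theorem on $\{r\leq R\}$ gives
\[
 \int_{\{r=R\}}d^cF\wedge\omega_1
 =\int_{\{r=R\}}\Ric(\omega_0)\wedge\beta.
\]
The cone is Ricci-flat, so $H^1(L,\RR)=0$. On the right we may
therefore replace $\beta$ by any primitive of $\alpha|_{\{r=R\}}$.
Take $R=R_i$, rescale to $L$, and divide by $N_{j_i}$. The coexact
primitives of $\alpha_i|_L$ are bounded in $L^2$, and
$\Ric((\omega_0)_{R_i})\to0$. Hence the right-hand side tends to zero.
Since $F=\int_0^1\tr_{\omega_0+t\alpha}\alpha\,dt$, the functions
$\Lambda_{R_i}^*F/N_{j_i}$ converge to $\tr\alpha_\infty$ in
$C^1_\loc$. Thus $\int_Ld^c(\tr\alpha_\infty)\wedge\omega_\cC=0$,
which is \eqref{eq:flux}.

Proposition~\ref{prop:liouville} gives $\alpha_\infty=0$, a
contradiction. Hence $\alpha=O(r^{a_0})$. The derivative bounds follow
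from Lemma~\ref{lem:linearize}, applied with $N_i=R_i^{a_0}$ along
arbitrary sequences $R_i\to\infty$.
\end{proof}

\subsection{The global potential}
Weighted $\ddc$-lemmas are proved in \cite{CH} under nonnegative Ricci
curvature and in \cite{YaoMass} for Ricci-flat cones. The following
version covers all scalar-flat cones, and allows $H^1(L,\RR)\ne0$.

\begin{proposition}\label{prop:ddbar}
Let $\omega$ be a scalar-flat K\"ahler form asymptotic to
$\omega_\cC$. Every smooth exact real $(1,1)$-form
$\alpha\in C^{3,\theta}_{a_0}$ equals $\ddc u$ for a smooth real
function $u\in C^{4,\theta}_{-\gamma}$.
\end{proposition}

\begin{proof}
We first solve $\Delta_\omega u=\tr_\omega\alpha$. Since
$0<\gamma<2n-2$, we have $\Delta_\omega r^{-\gamma}\leq-cr^{-\gamma-2}$
for $r\geq R_1$. Let $u^R$ solve the equation on $\{r<R\}$ with zero
boundary values. The maximum principle gives
\[
 |u^R|\leq C\Bigl(1+\sup_{\{r\leq R_1\}}|u^R|\Bigr)r^{-\gamma}.
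\]
The supremum stays bounded as $R\to\infty$. Otherwise, after dividing
by it, a subsequence would converge to a nonzero harmonic function
that tends to zero at infinity. Passing to a limit and using rescaled
Schauder estimates, we obtain a solution
$u\in C^{4,\theta}_{-\gamma}$.

The form $\eta=\alpha-\ddc u$ is exact and primitive, hence coclosed,
and $\eta=O(r^{a_0})$. We claim that
\begin{equation}\label{eq:eta}
 \eta=O(r^{2-2n-\eps_1}).
\end{equation}
If not, apply Lemma~\ref{lem:scales} to $N_j=\sup_{A_j}|\eta|$ with
$(a,b)=(2-2n-\eps_1,-2+\eps_1)$. By interior estimates for $d+d^*$,
the normalized rescalings subconverge to a nonzero exact primitive
$(1,1)$-form on $\cC$ with growth $(a,b)$. This contradicts
Lemma~\ref{lem:primitive}(a).

Write $\eta=d\beta$ on $X$. On the end, write
$\eta=dr\wedge p(r)+q(r)$ with forms $p,q$ on $L$. By \eqref{eq:eta},
$|p|_{g_L}=O(r^{-1-\eps_1})$ and $|q|_{g_L}\to0$. Hence
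$\beta'=-\int_r^\infty p$ satisfies $d\beta'=\eta$ and
$|\beta'|_{g_\cC}=O(r^{-1})$. The closed form $\beta-\beta'$ on the
end equals $h+df$, with $h$ pulled back from $L$. After subtracting
$d((1-\chi_{R_1})f)$ from $\beta$, we have $\beta=O(r^{-1})$. Since
$\eta$ is primitive, there is $c_n>0$ such that
\[
 c_n\int_{\{r\leq R\}}|\eta|^2\omega^n
 =-\int_{\{r\leq R\}}\eta^2\wedge\omega^{n-2}
 =-\int_{\{r=R\}}\beta\wedge\eta\wedge\omega^{n-2}
 =O(R^{-\eps_1}).
\]
Therefore $\eta=0$.
\end{proof}

\subsection{Polynomial convergence to a Ricci-flat cone}
Suppose that $\cC$ is Ricci-flat. Let $\mathscr R$ be the set of
Ricci-flat K\"ahler forms on $(\cC,J_\cC)$ whose connection satisfies
$\nabla\EE=\mathrm{Id}$. Each is a cone form whose radius is
comparable to $r$. The pointwise norm of the difference of two
elements of $\mathscr R$ is dilation-invariant. Also, $\mathscr R$ is
preserved by the automorphisms that commute with dilations.

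Proposition~\ref{prop:neutral} says that the Jacobi forms of degree
zero are tangent to $\mathscr R$. The principle that such
integrability yields a polynomial rate goes back to Allard--Almgren
\cite{AA}; compare \cite{CT,HeinSun,Kl}.

\begin{proposition}\label{prop:polynomial}
Assume \eqref{eq:Jrate}. Let $\omega$ be a scalar-flat K\"ahler form
on $X$ uniformly equivalent to $\omega_\cC$. Suppose that every
subsequential limit of $\omega_R$ belongs to $\mathscr R$, and that
its link has the same Riemannian universal cover as $L$. Then the
limit $\omega_\infty$ is unique, and
$|\omega-\omega_\infty|=O(r^{-\eps})$ with
$\eps=\min\{\delta_0,\eps_2\}$.
\end{proposition}

\begin{proof}
Set
\[
 e_j=\inf_{\omega'\in\mathscr R}\sup_{A_j}|\omega-\omega'|_{g_\cC},
 \qquad N_j=e_j+2^{-\delta_0j}.
\]
The hypothesis and Lemma~\ref{lem:regularity} give $N_j\to0$. Choose
$\omega^j\in\mathscr R$ with $\sup_{A_j}|\omega-\omega^j|\leq N_j$.
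Comparing on $A_j\cap A_{j+1}$ and using dilation invariance, we find
\begin{equation}\label{eq:step}
 \sup_\cC|\omega^{j+1}-\omega^j|\leq N_j+N_{j+1}.
\end{equation}
It suffices to prove $N_j=O(2^{-\eps j})$. Indeed, \eqref{eq:step}
then shows that $\omega^j$ converges at this rate to a homogeneous
form $\omega_\infty$, and the conclusion follows.

Suppose that $2^{\eps j}N_j$ is unbounded. Apply
Lemma~\ref{lem:scales} with $(a,b)=(-\eps,\eps)$, and put
$R_i=2^{j_i}$. Since $R_i^\eps N_{j_i}\to\infty$,
\begin{equation}\label{eq:negligible}
 R_i^{-\delta_0}/N_{j_i}\longrightarrow0,\qquad
 e_{j_i}/N_{j_i}\longrightarrow1.
\end{equation}
Summing \eqref{eq:step} between $j_i$ and $j$ gives
\[
 \sup_{A_j}|\omega-\omega^{j_i}|\leq CN_{j_i}2^{\eps|j-j_i|}.
\]
After passing to a subsequence, $\omega_{R_i}$ converges in $C^5_\loc$
to some $\omega_\infty\in\mathscr R$. The forms $\omega^{j_i}$
converge to $\omega_\infty$ uniformly on $A_0$, hence on $\cC$. By the
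local estimates in Lemma~\ref{lem:regularity}, they converge in
$C^\infty_\loc$.

By \eqref{eq:Jrate} and \eqref{eq:negligible},
Lemma~\ref{lem:linearize} applies to $(J_{R_i},\omega_{R_i})$ and
$(J_\cC,\omega^{j_i})$. Thus a subsequence of
$(\omega_{R_i}-\omega^{j_i})/N_{j_i}$ converges to a Jacobi form for
$\omega_\infty$ with growth $(-\eps,\eps)$. The constant $\eps_2$ is
the same for $\omega_\infty$ and $\omega_\cC$. By
Proposition~\ref{prop:neutral}, the limit is
$\mathcal L_V\omega_\infty$, with $V$ holomorphic and
dilation-invariant. Such a field is complete, and
\[
 \widetilde\omega_i=\exp(N_{j_i}V)^*\omega^{j_i}\in\mathscr R,\qquad
 (\widetilde\omega_i-\omega^{j_i})/N_{j_i}
 \longrightarrow\mathcal L_V\omega_\infty\quad\text{on }A_0.
\]
Hence $e_{j_i}\leq\sup_{A_0}|\omega_{R_i}-\widetilde\omega_i|
=o(N_{j_i})$, contrary to \eqref{eq:negligible}.
\end{proof}

\section{Weak geodesics with compact support}\label{sec:geodesic}

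In this section $\omega$ is a scalar-flat K\"ahler form on $X$
asymptotic to $\omega_\cC$. We collect the properties of geodesics
that we need. They are adaptations of results in \cite{BB,YaoGeo,Yao},
and we include the arguments to show that no decay rate is involved.

Let $\Hc$ be the set of $\varphi\in C_c^\infty(X,\RR)$ with
$\omega_\varphi=\omega+\ddc\varphi>0$. Let
$\Sigma=[0,1]\times S^1$, with complex coordinate $t+\sqrt{-1}t'$, and
let $\Omega$ be the pullback of $\omega$ to $X\times\Sigma$. All
functions on $X\times\Sigma$ are $S^1$-invariant. We write $U_t$ for
the slice at time $t$, and a dot for $\partial_t$.

\subsection{Existence and compact support}

\begin{lemma}\label{lem:geodesic}
For $\varphi_0,\varphi_1\in\Hc$, there is a compactly supported
$U\in C^{1,1}(X\times\Sigma)$ with
\begin{equation}\label{eq:hcma}
 \Omega+\ddc U\geq0,\qquad(\Omega+\ddc U)^{n+1}=0,\qquad
 U_0=\varphi_0,\quad U_1=\varphi_1.
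\end{equation}
Moreover, $U\geq V$ for every smooth $\Omega$-plurisubharmonic
function $V$ that tends to zero at infinity and satisfies
$V_0\leq\varphi_0$ and $V_1\leq\varphi_1$.
\end{lemma}

\begin{proof}
We use the continuity method of \cite{Chen}, as in \cite{YaoGeo} and
\cite[Lemma~7.8]{Yao}. For large $A$, the function
$\underline U=(1-t)\varphi_0+t\varphi_1-At(1-t)$ defines a K\"ahler
form $\Theta=\Omega+\ddc\underline U$ of bounded geometry. For
$0<\epsilon\leq1$, consider
\begin{equation}\label{eq:epsilon}
 (\Omega+\ddc U^\epsilon)^{n+1}=\epsilon\Theta^{n+1},\qquad
 \Omega+\ddc U^\epsilon>0,
\end{equation}
with boundary values $\varphi_0,\varphi_1$. Outside a compact set,
$-\epsilon At(1-t)$ is a solution. We require that the $C^{4,\theta}$
norm of $W^\epsilon=U^\epsilon+\epsilon At(1-t)$ on $\{r>R\}$ tend to
zero as $R\to\infty$. For $\epsilon=1$, take $U^1=\underline U$.

Let $P=\tr_{\Theta'}\ddc$, where the positive form $\Theta'$ is
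uniformly equivalent to $\Theta$. By \eqref{eq:geometry}, for all
sufficiently small $\sigma\geq0$,
\begin{equation}\label{eq:barrier}
 Pw_\sigma\leq-cw_\sigma,\qquad
 w_\sigma=e^{-\sigma r}\bigl(1+t(1-t)\bigr).
\end{equation}
Using $w_0$ and an exhaustion, we can solve the Dirichlet problem for
$P$ with a uniform $C^0$ bound. Using $w_\sigma$, we see that
compactly supported data give decaying solutions. By Schauder
estimates, density, and the maximum principle, the linearization of
\eqref{eq:epsilon} is invertible on the H\"older spaces of functions
vanishing at infinity. This proves openness.

The maximum principle gives
$\underline U\leq U^\epsilon\leq(1-t)\varphi_0+t\varphi_1$. The
gradient and Hessian estimates of \cite{Chen,Blocki,CTW} have two
parts. The first consists of local estimates at the Levi-flat
boundary, which are uniform by bounded geometry. The second bounds
certain expressions in $U^\epsilon-\underline U$ and its first two
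derivatives at an interior maximum point. Each of these expressions
either attains its supremum, or has supremum equal to its upper limit
at infinity. That limit is computed from the explicit solution and is
bounded above independently of $\epsilon$. The estimates therefore
give $\|U^\epsilon\|_{C^2}\leq C$, with $C$ independent of $\epsilon$.

For $\epsilon$ bounded away from zero, \eqref{eq:epsilon} is now
uniformly elliptic, and the local higher-order estimates apply.
Outside a fixed compact set, $W^\epsilon$ solves an equation
$PW^\epsilon=0$ with zero values at $t=0,1$. By \eqref{eq:barrier} it
decays uniformly. This proves closedness. As $\epsilon\to0$, a
subsequence converges in $C^1_\loc$ to a $C^{1,1}$ function $U$, which
solves \eqref{eq:hcma} by Bedford--Taylor continuity \cite{BT}.

Given $V$, put $\rho=\epsilon^{1/(n+1)}$. The function
$(1-\rho)V+\rho\underline U$ is a subsolution of \eqref{eq:epsilon}.
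It is at most $U^\epsilon$ on the boundary and in the limit at
infinity, because $\rho\geq\epsilon$. Hence it is at most $U^\epsilon$
everywhere, and $V\leq U$.

Finally, as in \cite[Lemma~3.1]{Yao}, take $V=-M\chi_R$ with
$M\geq\max_j\|\varphi_j\|_\infty$. For large $R$ this is an admissible
choice by \eqref{eq:geometry}. Since $U$ is convex in $t$, we obtain
$-M\chi_R\leq U\leq(1-t)\varphi_0+t\varphi_1$, so $U$ has compact
support.
\end{proof}

The only estimate that must be uniform in the supports is the
following form of \cite[Proposition~4.4]{Yao}.

\begin{lemma}\label{lem:velocity}
If $|\varphi_j|+r|\nabla\varphi_j|\leq Mr^{-\gamma}$ and
$\omega_{\varphi_j}\geq\kappa\omega$ for $j=0,1$, where $\kappa>0$,
then $|\dot U|\leq Cr^{-\gamma}$, with $C$ depending only on $M$,
$\kappa$, and $(X,\omega,r)$.
\end{lemma}

\begin{proof}
Put $v=\varphi_1-\varphi_0$ and $q=A(1+r^2/\ell^2)^{-\gamma/2}$, with
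$\ell\geq1$. By \eqref{eq:geometry},
\[
 q\geq2^{-\gamma/2}Ar^{-\gamma},\qquad
 |\nabla q|^2/q+|\nabla^2q|\leq CA\ell^{-2}.
\]
Choose $A$ so that $|\partial v|^2\leq\kappa q/4$. Then choose $\ell$
so that $|\partial q|^2\leq\kappa q/4$ and $\ddc q\leq\kappa\omega$.
The function $V=(1-t)\varphi_0+t\varphi_1-t(1-t)q$ satisfies
$\omega_{V_t}\geq\kappa\omega/2$ and
\[
 |\partial\dot V|^2_{\omega_{V_t}}
 \leq\frac4\kappa\bigl(|\partial v|^2+|\partial q|^2\bigr)
 \leq2q=\ddot V.
\]
It is therefore $\Omega$-plurisubharmonic, and $V\leq U$ with equality
at $t=0,1$. Convexity in $t$ gives
$v-q\leq\dot U_0\leq\dot U_t\leq\dot U_1\leq v+q$.
\end{proof}

\subsection{Convexity and the endpoint inequality}
For a compactly supported $\omega$-plurisubharmonic function
$\varphi\in C^{1,1}$, the Mabuchi functional is
\[
 \MM(\varphi)=\int_X\log\frac{\omega_\varphi^n}{\omega^n}\,
 \omega_\varphi^n-\sum_{j=0}^{n-1}\int_X\varphi\Ric(\omega)\wedge
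 \omega_\varphi^j\wedge\omega^{n-1-j}.
\]
We quote the following result. Its proof is the local argument of
Berman--Berndtsson \cite{BB}, carried out on a neighbourhood of the
support.

\begin{theorem}[{\cite[Propositions~3.3 and~3.4]{Yao}}]
\label{thm:convex}
Let $U$ be a compactly supported $C^{1,1}$ solution of
\eqref{eq:hcma} on a noncompact K\"ahler manifold. Then
$t\mapsto\MM(U_t)$ is continuous and convex on $[0,1]$.
\end{theorem}

\begin{proposition}\label{prop:monotone}
The geodesic of Lemma~\ref{lem:geodesic} satisfies
\begin{equation}\label{eq:monotone}
 \int_X\dot U_1\,S_{\omega_{\varphi_1}}\omega_{\varphi_1}^n
 \leq\int_X\dot U_0\,S_{\omega_{\varphi_0}}\omega_{\varphi_0}^n.
\end{equation}
\end{proposition}

\begin{proof}
We follow \cite[Lemma~3.5]{BB}. Put $f_t=\omega_{U_t}^n/\omega^n$ and
$T_t=\sum_{j=0}^{n-1}\omega_{U_t}^j\wedge\omega_{\varphi_0}^{n-1-j}$,
so that $(f_t-f_0)\omega^n=\ddc(U_t-\varphi_0)\wedge T_t$. Convexity
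of $x\log x$ and integration by parts give
\[
 \int_X(f_t\log f_t-f_0\log f_0)\,\omega^n
 \geq\int_X(U_t-\varphi_0)\,\ddc\log f_0\wedge T_t.
\]
The sum in the definition of $\MM$ changes by
$\int_X(U_t-\varphi_0)\Ric(\omega)\wedge T_t$. Since
$\ddc\log f_0=\Ric(\omega)-\Ric(\omega_{\varphi_0})$, we get
\[
 \MM(U_t)-\MM(\varphi_0)
 \geq-\int_X(U_t-\varphi_0)\Ric(\omega_{\varphi_0})\wedge T_t.
\]
As $t\downarrow0$, the quotient $(U_t-\varphi_0)/t$ converges
uniformly to $\dot U_0$, and the bounded forms $T_t$ converge weakly
to $n\omega_{\varphi_0}^{n-1}$. Hence the right derivative of
$\MM(U_t)$ at $0$ is at least
$-\int_X\dot U_0S_{\omega_{\varphi_0}}\omega_{\varphi_0}^n$. Reversing
time, the left derivative at $1$ is at most
$-\int_X\dot U_1S_{\omega_{\varphi_1}}\omega_{\varphi_1}^n$.
Theorem~\ref{thm:convex} completes the proof.
\end{proof}

\section{The Lichnerowicz equation and uniqueness}\label{sec:uniqueness}

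In this section we prove the uniqueness statements. We first construct
the compactly supported correctors. In \cite[Lemma~7.3]{Yao} they come
from Fredholm theory; here a duality argument is enough.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:kernel}
Let $\omega$ be a scalar-flat K\"ahler form asymptotic to
$\omega_\cC$, and let $\beta>n-2$. If a real function $h$ satisfies
$|h|\leq Cr^{-\beta}$ and $\LL_\omega h=0$ weakly, then $h=0$.
Consequently, $\LL_\omega(C_c^\infty(X,\RR))$ is dense in the real
space $L^1(X,r^{-\beta}\omega^n)$.
\end{lemma}

\begin{proof}
Elliptic estimates in the charts of Lemma~\ref{lem:regularity} show
that $h$ is smooth and $|\nabla^jh|=O(r^{-\beta-j})$. Testing the
equation against $\chi_Rh$ gives
\[
 \int_X\chi_R|\DD h|^2\omega^n\leq CR^{2n-2\beta-4}\longrightarrow0.
\]
Thus $\DD h=0$, and $K=J\nabla h$ is a Killing field.

The curvature of the cone annihilates $\partial_r$, so the curvature
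of $\omega$ satisfies $|\mathrm{Rm}(\partial_r,\cdot)|=o(r^{-2})$. By
the Killing equation,
$|\nabla_{\partial_r}\nabla K|=|\mathrm{Rm}(\partial_r,K)|$. Put
$m(R)=\sup_{\{r\geq R\}}r|K|<\infty$. Both $K$ and $\nabla K$ tend to
zero. Integrating twice along radial lines from infinity, we obtain on
$\{r\geq R\}$
\[
 |\nabla K|\leq o(1)\,m(R)r^{-2},\qquad|K|\leq o(1)\,m(R)r^{-1},
\]
where $o(1)\to0$ as $R\to\infty$. Hence $m(R)=0$ for large $R$. A
Killing field that vanishes on an open set vanishes identically, so
$h=0$.

A continuous functional on $L^1(X,r^{-\beta}\omega^n)$ has the form
$f\mapsto\int_Xfh\,\omega^n$ with $|h|\leq Cr^{-\beta}$. If it
annihilates $\LL_\omega(C_c^\infty)$, then $\LL_\omega h=0$ weakly.
Density follows from the Hahn--Banach theorem.
\end{proof}

\subsection{Proofs of the uniqueness theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Propositions~\ref{prop:decay} and~\ref{prop:ddbar},
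$\omega_1=\omega_0+\ddc u$ with $u\in C^{4,\theta}_{-\gamma}$. We use
$\omega=\omega_0$ as reference form. Fix a coordinate ball
$B\Subset X$ and a smooth compactly supported measure $\mu\geq0$ that
is positive on $\overline B$.

Let $\epsilon\in(0,1)$. By Lemma~\ref{lem:kernel}, there are
$v_0,v_1\in C_c^\infty(X,\RR)$ such that
\[
 \int_Xr^{-\gamma}\bigl|(\LL_{\omega_i}v_i)\,\omega_i^n+\mu\bigr|
 \leq\epsilon,\qquad i=0,1.
\]
The scalar curvature measure of $\omega_i^s=\omega_i+s\,\ddc v_i$ is
supported in the support of $v_i$, and it equals
$-s(\LL_{\omega_i}v_i)\omega_i^n+O(s^2)$. Fix $s>0$ so small that
$\omega_i^s\geq\omega_i/2$, that
$s(|v_i|+r|\nabla v_i|)\leq\epsilon r^{-\gamma}$, and that
\begin{equation}\label{eq:corrected}
 \int_Xr^{-\gamma}\bigl|S_{\omega_i^s}(\omega_i^s)^n-s\mu\bigr|
 \leq2s\epsilon,\qquad i=0,1.
\end{equation}

For $R$ so large that $v_1$ and $\mu$ are supported in $\{r<R\}$, set
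\[
 \varphi_0=sv_0,\qquad\varphi_1=\chi_Ru+sv_1.
\]
Then $\omega_{\varphi_1}=\omega_1^s$ on $\{r\leq R\}$ and
$\omega_{\varphi_1}=\omega_0$ on $\{r\geq2R\}$. On the annulus between
them, $|\nabla^j(\omega_{\varphi_1}-\omega_0)|\leq CR^{-\gamma-2-j}$
for $j\leq2$. Since $S_{\omega_0}=0$ and $\Ric(\omega_0)=O(r^{-2})$,
we have $|S_{\omega_{\varphi_1}}|\leq CR^{-\gamma-4}$ there. By
\eqref{eq:gamma},
\[
 \int_{\{R\leq r\leq2R\}}r^{-\gamma}|S_{\omega_{\varphi_1}}|\,
 \omega_{\varphi_1}^n\leq CR^{2n-2\gamma-4}=CR^{-1}.
\]
Fix $R\geq\epsilon^{-1}$ so large that this is at most $s\epsilon$ and
that $\omega_{\varphi_1}\geq\omega_0/2$ on the annulus. With
\eqref{eq:corrected}, we obtain
\begin{equation}\label{eq:almost}
 \int_Xr^{-\gamma}\bigl|S_{\omega_{\varphi_i}}\omega_{\varphi_i}^n
 -s\mu\bigr|\leq3s\epsilon,\qquad i=0,1.
\end{equation}

Let $U$ be the geodesic from $\varphi_0$ to $\varphi_1$. The
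hypotheses of Lemma~\ref{lem:velocity} hold with $M$ and $\kappa$
independent of $\epsilon$. Thus $|\dot U|\leq Cr^{-\gamma}$ with $C$
independent of $\epsilon$. Substituting \eqref{eq:almost} into
\eqref{eq:monotone} and dividing by $s$, we find
\[
 \int_X(\dot U_1-\dot U_0)\,d\mu\leq6C\epsilon.
\]
Convexity in $t$ gives
\[
 0\leq(1-t)\varphi_0+t\varphi_1-U_t\leq\dot U_1-\dot U_0.
\]
Now let $\epsilon\to0$. Then $\varphi_0\to0$ and $\varphi_1\to u$
uniformly, so $U\to tu$ in $L^1(B\times\Sigma)$. Hence
$\Omega+\ddc(tu)\geq0$ on $B\times\Sigma$. The diagonal entry of this
Hermitian form in the $\Sigma$-direction is zero. Its mixed entries,
which are the components of $\frac12\partial u$, must then vanish. As
$B$ was arbitrary, $u$ is constant, and $\omega_1=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}]
For $i=0,1$, the rescalings $(\omega_i)_R$ converge to $\omega_\cC$.
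Proposition~\ref{prop:polynomial} gives
$|\omega_i-\omega_\cC|=O(r^{-\eps})$ with $\eps>0$. Since
$\delta_\cC=0$, Theorem~\ref{thm:general} applies.
\end{proof}

For Theorem~\ref{thm:equiv} and its corollary, we also need the
following Liouville theorem.

\begin{theorem}[{Klemmensen \cite[Theorem~2.3]{Kl}}]\label{thm:kl}
On a simply connected Ricci-flat K\"ahler cone, every constant scalar
curvature K\"ahler form that is uniformly equivalent to the cone form
on the whole cone is the pullback of the cone form by a holomorphic
automorphism commuting with dilations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Lemma~\ref{lem:regularity}, a subsequential limit of $\omega_R$ is
scalar-flat and uniformly equivalent to $\omega_\cC$ on all of $\cC$.
The universal cover of $L$ is compact by Myers' theorem. Applying
Theorem~\ref{thm:kl} to the lift of the limit, we see that the
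hypothesis of Proposition~\ref{prop:polynomial} holds. This gives
$\omega_\infty$ and the rate. Condition \eqref{eq:Jrate} is unchanged
when $\omega_\cC$ is replaced by $\omega_\infty$, so the last
assertion is Theorem~\ref{thm:rf} for the cone $(\cC,\omega_\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ale}]
An automorphism of $\CC^n\setminus\{0\}$ that commutes with dilations
extends over the origin and is linear. By the preceding proof, the two
forms $\omega_0,\omega_1$ are asymptotic to constant
$\Gamma$-invariant Hermitian forms $H_0,H_1$ on $\CC^n$. Write
$H_1=H_0(P\cdot,\cdot)$ with $P$ positive and $H_0$-self-adjoint. Then
$P$ commutes with $\Gamma$, and $A=P^{-1/2}\in G$ satisfies
$A^*H_1=H_0$. The path $P^{-t/2}$ joins the identity to $A$ in $G$, so
$[A^*\omega_1]=[\omega_0]$. Theorem~\ref{thm:equiv} gives
$A^*\omega_1=\omega_0$.
\end{proof}

\section{Failure of uniqueness below quadratic decay}\label{sec:examples}

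In this section we prove Theorem~\ref{thm:sharp}. We begin with an
explicit scalar-flat metric, find a small positive indicial root on
its cone, and integrate the resulting Jacobi form. Fix $n\geq3$ and
$\delta\in(0,2)$.

\subsection{The background metric}
Let $E$ be a fixed elliptic curve, with a flat form $\omega_E$ of area
$2\pi d$, where the positive integer $d$ will be chosen large. Let
$\omega_{\mathrm{FS}}\in2\pi c_1(\mathcal O(1))$ be the Fubini--Study
form on $\PP^{n-2}$, and set
\[
 Z=E\times\PP^{n-2},\qquad\omega_Z=\omega_E+\omega_{\mathrm{FS}},
 \qquad c=\frac{n-2}n.
\]
Then $\Ric(\omega_Z)=(n-1)\omega_{\mathrm{FS}}$. Let $X$ be the total
space of a Hermitian line bundle over $Z$ such that $t=\log|\cdot|^2$
satisfies $\ddc t=\omega_Z$ on $\cC=X\setminus Z$.

We use Calabi's ansatz in the form given by Hwang--Singer \cite{HS}.
If $\tau=f'(t)>0$ and $f''(t)=\psi(\tau)>0$, the form
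$\omega=\ddc f(t)=\tau\omega_Z+\psi\sqrt{-1}\partial t\wedge\bar\partial t$
is K\"ahler. Its Ricci form is
$\Ric(\omega_Z)-\ddc\log(\tau^{n-1}\psi)$, and
\begin{equation}\label{eq:calabi}
 \Delta_\omega G(\tau)=\tau^{1-n}(\tau^{n-1}\psi G')',\qquad
 S_\omega=\frac{(n-1)(n-2)}\tau-\tau^{1-n}(\tau^{n-1}\psi)''.
\end{equation}
The choice $\psi=c\tau$, $\tau=e^{ct}$ gives a scalar-flat cone form
$\omega_\cC=\frac12\ddc r^2$, where $r^2=2e^{ct}/c$. Its Ricci form is
\begin{equation}\label{eq:cone-ricci}
 \Ric(\omega_\cC)=\Ric(\omega_Z)-nc\,\omega_Z
 =\omega_{\mathrm{FS}}-(n-2)\omega_E.
\end{equation}

Next, define $\psi$ on $[1,\infty)$ by
\[
 \tau^{n-1}\psi=c(\tau^n-1)-(n-3)(\tau-1).
\]
The right-hand side is convex, with value $0$ and derivative $1$ at
$\tau=1$. Thus $\psi>0$ for $\tau>1$, and a solution of
$d\tau/dt=\psi(\tau)$ maps $\RR$ onto $(1,\infty)$. Near $Z$, the
function $\tau-1$ is a smooth function of $e^t$ with positive
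derivative. The resulting form therefore extends to a K\"ahler form
$\omega_0$ on $X$, which is scalar-flat by \eqref{eq:calabi}. Since
$\psi=c\tau(1+O(\tau^{1-n}))$, we can choose the solution so that
$\tau=e^{ct}(1+O(e^{-(n-1)ct}))$. Then
\begin{equation}\label{eq:background}
 |\nabla_\cC^j(\omega_0-\omega_\cC)|=O(r^{2-2n-j}),\qquad j\geq0.
\end{equation}

\subsection{A small indicial root}

\begin{lemma}\label{lem:small-root}
For large $d$, there is a real function $h_\cC$ on $\cC$, invariant
under rotation of the fibres and homogeneous of degree
$\lambda\in(0,2-\delta)$, such that $\LL_\cC h_\cC=0$ and
$\ddc h_\cC\neq0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a real first eigenfunction on $E$, so that
$\ddc\phi=-\mu\phi\,\omega_E$ with $\mu>0$. Then $\mu\to0$ as
$d\to\infty$. On the cone, with $\tau=e^{ct}$, \eqref{eq:calabi} and
\eqref{eq:cone-ricci} give
\[
 \Delta_\cC(\tau^k\phi)=\bigl(ck(k+n-1)-\mu\bigr)\tau^{k-1}\phi,\qquad
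 \langle\Ric(\omega_\cC),\ddc(\tau^k\phi)\rangle
 =(n-2)\mu\,\tau^{k-2}\phi.
\]
Hence $\LL_\cC(\tau^k\phi)=p_\mu(k)\tau^{k-2}\phi$, where
\begin{align*}
 p_\mu(k)&=\bigl(ck(k+n-1)-\mu\bigr)\bigl(c(k-1)(k+n-2)-\mu\bigr)
           +(n-2)\mu\\
 &=\mu^2+2c\mu(1-k)(k+n-1)-c^2k(1-k)(k+n-1)(k+n-2).
\end{align*}
We have $p_\mu(0)>0$. For $k_0=1-\delta/2\in(0,1)$, we have
$p_\mu(k_0)<0$ once $\mu$ is small. So $p_\mu$ has a root
$k\in(0,k_0)$. Take $h_\cC=\tau^k\phi$ and $\lambda=2k$. The form
$\ddc h_\cC$ is nonzero because its pairing with the Ricci form is.
\end{proof}

\subsection{Construction of the family}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\nu$ be a weight that is not the real part of an indicial root.
By \eqref{eq:background} and the weighted Fredholm theorem
\cite{LM,Marshall}, the operator
\begin{equation}\label{eq:fredholm}
 \LL_{\omega_0}:C^{4,\theta}_\nu(X)\longrightarrow
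 C^{0,\theta}_{\nu-4}(X)
\end{equation}
is Fredholm, and its range is the annihilator of the kernel at weight
$4-2n-\nu$. If $\nu>2-n$, that kernel is zero by
Lemma~\ref{lem:kernel}, so \eqref{eq:fredholm} is surjective. By
averaging, it remains surjective on functions invariant under the
circle action on the fibres. We work with invariant functions from now
on.

By \eqref{eq:background},
$\LL_{\omega_0}((1-\chi_R)h_\cC)\in C^{0,\theta}_{\lambda-2-2n}$ for
a fixed large $R$. The weight $\nu=-\frac12$ exceeds $2-n$ and is
admissible by Proposition~\ref{prop:roots}. We can therefore add a
function in $C^{4,\theta}_{-1/2}$ to $(1-\chi_R)h_\cC$ and obtain $h$
with $\LL_{\omega_0}h=0$. Since
$\ddc h=\ddc h_\cC+O(r^{-5/2})$ and $\lambda>0$, we have
$\ddc h\ne0$.

Now choose an admissible $\nu\in(\lambda,2-\delta)$. Because $\nu<2$,
the map $v\mapsto S_{\omega_0+\ddc v}$ is smooth from a neighbourhood
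of zero in $C^{4,\theta}_\nu$ to $C^{0,\theta}_{\nu-4}$. Its
derivative at zero is surjective with finite-dimensional kernel, and
the kernel contains $h$. The implicit function theorem gives a smooth
curve of zeros $v_s=sh+O(s^2)$. For small $s$, the forms
$\omega_s=\omega_0+\ddc v_s$ are scalar-flat, cohomologous, and
pairwise distinct. Rescaled elliptic estimates show that they are
smooth and have the asserted decay.

Suppose finally that $\Psi^*\omega_0=\omega_s$ for an automorphism
$\Psi$ of $X$. The zero section $Z$ is the union of the compact
irreducible analytic subsets of positive dimension, so $\Psi(Z)=Z$.
Let $\rho_\vartheta$ be rotation of the fibres by the angle
$\vartheta$. Both $\rho_\vartheta$ and $\Psi^{-1}\rho_\vartheta\Psi$
are isometries of $\omega_s$ that fix $Z$ pointwise and rotate its
normal bundle by $\vartheta$. They have the same differential along
$Z$ and therefore coincide. Being holomorphic, $\Psi$ then commutes
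with the dilations. Rescaling $\Psi^*\omega_0=\omega_s$ and passing to
the limit gives $\Psi^*\omega_\cC=\omega_\cC$. Thus $\Psi$ preserves
$r=|\EE|_{g_\cC}$, hence $t$, and hence $\omega_0$. It follows that
$\omega_s=\omega_0$, so $s=0$.
\end{proof}

\end{document}
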